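\documentclass[a4paper,10pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\beni}{\begin{enumerate}[\rm(i)]}
\newcommand{\een}{\end{enumerate}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\Om}{\Omega}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\dD}{\mathbb{D}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle {#1}\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\ty}{\mathsf{t}}
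\newcommand{\co}{\mathsf{c}}

\begin{document}

\title{The Wiener-It\^o decomposition in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J_n$ be the projection onto the $n$-th Wiener chaos, let $E$ be a
$K$-convex Banach space, and let $d_N(E)$ be the supremum of the distances to
Hilbert space of the subspaces of $E$ of dimension at most $N$. We prove that,
for a universal constant $c>0$ and all large $n$,
$$ c\,d_{7^n}(E)^{1/2}\le \|J_n\|_{\mathscr L(L^2(\Om;E))}\le 2\,d_{n^{5n}}(E).$$
Consequently, chaos expansions converge in $L^2(\Om;E)$ if and only if $E$ is
isomorphic to a Hilbert space, and they are Ces\`aro summable of some order if
and only if $d_N(E)$ is bounded by a power of $\log N$. The Ornstein-Uhlenbeck
semigroup is analytic of angle $\pi/2$ if and only if $E$ has every type $p<2$
and every cotype $q>2$. The characterization of Hilbert spaces holds already
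for functions of two Gaussian variables. Its proof also shows that the ball
multiplier is bounded on $L^2(\R^2;E)$ only if $E$ is isomorphic to a Hilbert
space.
\end{abstract}

\keywords{Wiener chaos, Malliavin calculus, $K$-convexity, type and cotype,
Ornstein-Uhlenbeck semigroup, Besicovitch sets, ball multiplier}
\subjclass[2020]{Primary: 60H07; Secondary: 46B09, 46C15, 42B15}
\maketitle

\section{Introduction}

By the theorem of Wiener \cite{Wi} and It\^o \cite{Ito}, a square integrable
functional $F$ of an isonormal process on a Hilbert space $H$ is the sum of its
projections onto the homogeneous chaoses,
\begin{equation}\label{eq:WI}
 F=\sum_{n\ge0}J_nF .
\end{equation}
For smooth functionals of Brownian motion, this is what one obtains by iterating
the Clark-Ocone formula indefinitely: $n!\,J_nF$ is the multiple integral of
$\E(D^nF)$, where $D$ is the Malliavin derivative \cite{St}.

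Maas and van Neerven \cite{MvN} proved the Clark-Ocone formula for functionals
with values in a UMD Banach space $E$, and Maas \cite{Ma} described the
individual $E$-valued chaoses. By a theorem of Pisier \cite{Pi82}, each $J_n$ is
bounded on $L^2(\Om;E)$ if $E$ is $K$-convex, in particular if $E$ is UMD, and
its norm $\|J_n\|_E$ grows at most exponentially in $n$. Thus all terms of
\eqref{eq:WI} make sense. In this paper we determine how large they are, and in
which sense the series can be summed. Only the exponent $2$ is considered, since
for other exponents \eqref{eq:WI} fails even when $E=\R$ \cite{Po}.

It turns out that the $n$-th chaos projection measures how far the subspaces of
$E$ of dimension roughly exponential in $n$ are from being Euclidean. Let
$d_N(E)$ denote the supremum of the Banach-Mazur distances to Hilbert space of
the subspaces of dimension at most $N$. Our main result, Theorem
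\ref{thm:main}, states that if $E$ is $K$-convex and $\dim H=\infty$, then
$$ c\,d_{7^n}(E)^{1/2}\le \|J_n\|_E\le 2\,d_{n^{5n}}(E)$$
for all large $n$. The same holds for the Rademacher chaos projections. This
identifies the basic growth regimes exactly (Theorems \ref{thm:all},
\ref{thm:smooth} and \ref{thm:analytic}):
\beni
\item $\|J_n\|_E$ is bounded if and only if $E$ is isomorphic to a Hilbert
space. These are the spaces in which \eqref{eq:WI} holds for all $F$.
\item $\|J_n\|_E$ is polynomially bounded if and only if $d_N(E)$ is bounded by
a power of $\log N$. These are the spaces in which \eqref{eq:WI} holds for all
smooth $F$, and also those in which it holds for all $F$ in the Ces\`aro sense
of some order.
\item $\|J_n\|_E$ is subexponential if and only if $E$ has every type $p<2$ and
every cotype $q>2$. These are the spaces in which the Ornstein-Uhlenbeck
semigroup is analytic of angle $\pi/2$.
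\een
The three classes are contained in the class of $K$-convex spaces, which
corresponds to growth that is at most exponential.

In the last section we show that (i) remains true whenever $\dim H\ge2$
(Theorem \ref{thm:dim2}). This requires a different argument, based on
Besicovitch sets. It also yields a Banach space counterpart of Fefferman's
theorem \cite{Fe} on the ball multiplier (Theorem \ref{thm:ball}).

For $\dim H=1$ the situation is different: mean convergence of vector-valued
Hermite series is then governed by the UMD property, as was shown by K\"onig
\cite{Ko}. K\"onig and Nielsen \cite{KN} treat Jacobi series and characterize
Hilbert spaces by their \emph{unconditional} convergence. Like theirs, our
characterization rests on Kwapie\'n's theorem \cite{Kw}. Pisier's theorem gives
a positive angle of analyticity in every $K$-convex space; for the
$H^\infty$-calculus in UMD spaces see van Neerven \cite{vN}. The optimal angle is
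the subject of the recent preprint \cite{angle}. We know this preprint only in
part, and it may overlap with the assertion about the angle in (iii). The
sources of the techniques that we borrow are indicated where they are used.

\section{Preliminaries}

Throughout, $E\neq\{0\}$ is a real Banach space. The symbols $\g,\g_i$ denote
independent standard Gaussian variables, and $r_i$ independent Rademacher
variables. If $T$ is a bounded operator on $L^2(S)$, we write
$\|T\|_E\in[0,\infty]$ for the norm of $T\ot I$ on the subspace $L^2(S)\ot E$ of
$L^2(S;E)$, and we denote $T\ot I$ again by $T$. The spaces $L^2(S)\ot E$ and
$L^2(S)\ot E^*$ norm each other, so $\|T\|_E=\|T\|_{E^*}$ for self-adjoint $T$.

We norm the complexification $E_\CC$ by $\|x+iy\|^2:=\E\|\g_1x+\g_2y\|^2$. By
Fubini's theorem, $\|T\|_{E_\CC}=\|T\|_E$ for real operators $T$. If $\zeta_i$
are independent standard complex Gaussian variables and $x_i\in E$, then
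$\E\|\sum\zeta_ix_i\|^2=\E\|\sum\g_ix_i\|^2$.

For real $N\ge1$, let $\ty_N(E)$ and $\co_N(E)$ be the least constants such that
$$ \co_N(E)^{-2}\sum_i\|x_i\|^2\le\E\Big\|\sum_i\g_ix_i\Big\|^2
 \le \ty_N(E)^2\sum_i\|x_i\|^2 $$
for all families of at most $N$ vectors in $E$. Pairing the $x_i$ with norming
functionals gives
\begin{equation}\label{eq:dual}
 \co_N(E)\le \ty_N(E^*).
\end{equation}
By Kwapie\'n's theorem \cite{Kw}, the distance of a space to Hilbert space is at
most the product of its Gaussian type $2$ and cotype $2$ constants. By a theorem
of Tomczak-Jaegermann \cite{TJ}, in an $N$-dimensional space each of these
constants is attained on $N$ vectors up to a factor $2$. Hence
\begin{equation}\label{eq:KTJ}
 \max\{\ty_N(E),\co_N(E)\}\le d_N(E)\le4\,\ty_N(E)\,\co_N(E),
\end{equation}
and $E$ is isomorphic to a Hilbert space if and only if these quantities are
bounded in $N$.

Let $p(E)$ be the supremum of the types of $E$, let $q(E)$ be the infimum of its
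cotypes, and put $\delta(E):=1/p(E)-1/q(E)$. If $q(E)<\infty$, then for every
$\e>0$ we have
\begin{equation}\label{eq:delta}
 \max\{\ty_N(E),\co_N(E)\}\ge c_E N^{\delta(E)/2},\qquad
 d_N(E)\le C_{E,\e}N^{\delta(E)+\e}.
\end{equation}
The first estimate holds because $\ell^{p(E)}$ and $\ell^{q(E)}$ are finitely
representable in $E$, by the Maurey-Pisier theorem \cite{MP}. The second follows
from \eqref{eq:KTJ} and H\"older's inequality.

Let $W$ be an isonormal process on a separable real Hilbert space $H$, defined
on $(\Om,\F,\P)$ and generating $\F$. By $J_n$ we denote the orthogonal
projection of $L^2(\Om)$ onto the $n$-th chaos. Its Rademacher analogue $R_n$ is
the orthogonal projection of $L^2(\{-1,1\}^{\mathbb N})$ onto the closed span of
the Walsh functions $w_A=\prod_{i\in A}r_i$ with $|A|=n$. If $F$ and $G$ are
polynomials with coefficients in $E$ and $E^*$, respectively, and $t\in[-1,1]$,
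then Mehler's formula reads
\begin{equation}\label{eq:Mehler}
 \sum_{n\ge0}t^n\,\E\ip{J_nF,G}=\E\ip{F(W),G(W')},
\end{equation}
where $W'$ is a jointly Gaussian copy of $W$ with $\E W(h)W'(h')=t[h,h']_H$. The
same formula holds for $R_n$, with two Rademacher sequences such that the pairs
$(r_i,r_i')$ are independent and $\E r_ir_i'=t$.

The space $E$ is \emph{$K$-convex} if $\|R_1\|_E<\infty$. When $\dim H=\infty$
this is equivalent to $\|J_1\|_E<\infty$ \cite{FT}. Such spaces satisfy
$q(E)<\infty$. We use Pisier's theorem in the following form.

\begin{prop}[\cite{Pi82}]\label{prop:Pisier}
If $E$ is $K$-convex, there are $C,\rho\ge1$ such that $\|R_n\|_E\le C\rho^n$ for
all $n\ge0$.
\end{prop}

The next two lemmas are well known.

\begin{lem}\label{lem:CLT}
For all $n\ge0$ we have $\|J_n\|_E\le\|R_n\|_E$.
\end{lem}

\begin{proof}
Let $F$ and $G$ be polynomials in finitely many independent standard Gaussian
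variables. Define $F_m$ and $G_m$ by replacing these variables with independent
normalized sums of $m$ Rademacher variables. By \eqref{eq:Mehler} and the
central limit theorem with convergence of moments, the polynomials
$\sum_jt^j\E\ip{R_jF_m,G_m}$ converge pointwise on $[-1,1]$ to
$\sum_jt^j\E\ip{J_jF,G}$. Their degrees are bounded, so their coefficients
converge. The $L^2$-norms of $F_m$ and $G_m$ converge to those of $F$ and $G$.
\end{proof}

Let $h_n$ be the Hermite polynomials, normalized by $\E h_n(\g)^2=1$. They
satisfy $xh_n=\sqrt{n+1}\,h_{n+1}+\sqrt n\,h_{n-1}$ and the Cram\'er-Indritz
inequality \cite{In}
\begin{equation}\label{eq:Cramer}
 |h_n(x)|\le e^{x^2/4},\qquad x\in\R.
\end{equation}

\begin{lem}\label{lem:arcsine}
For all $\phi\in C_{\rm b}(\R)$ and all integers $j\ge0$,
$$\lim_{n\to\infty}\E\big(\phi(\g/\sqrt n)\,h_n(\g)h_{n-j}(\g)\big)
 =\frac1\pi\int_0^\pi\phi(2\cos\theta)\cos(j\theta)\,d\theta .$$
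\end{lem}

\begin{proof}
First let $\phi(x)=x^m$. By the recurrence, the limit is the number of paths
from $0$ to $-j$ with $m$ steps $\pm1$, and this equals the right-hand side.
Taking $j=0$, we see that the law $\mu_n$ of $\g/\sqrt n$ under
$h_n(\g)^2\,d\P$ converges weakly, and with all moments, to the law $\mu$ of
$2\cos\theta$. If $\phi\in C_{\rm b}(\R)$ is replaced by a polynomial $\psi$,
the expectation changes by at most $\|\phi-\psi\|_{L^2(\mu_n)}$. This tends to
$\|\phi-\psi\|_{L^2(\mu)}$, which can be made arbitrarily small.
\end{proof}

\section{The lower estimate}

By Lemma \ref{lem:arcsine}, the $L^2$-mass of $h_n(\g)$ is spread over events
whose probabilities are of different exponential orders. In a sum of
exponentially many independent copies, one part of the summands is therefore
almost disjointly supported, while another part already obeys the central limit
theorem. These are the two regimes of Rosenthal's inequality \cite{Ro}, and
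$J_n$ produces the second from the first.

\begin{thm}\label{thm:lower}
Let $\dim H=\infty$ and $1<\lambda<e^2$. There is a constant $C_\lambda$ such
that for all Banach spaces $E$ and all $n\ge1$,
$$\max\{\ty_{\lambda^n}(E),\co_{\lambda^n}(E)\}\le C_\lambda\|J_n\|_E .$$
\end{thm}

\begin{proof}
By \eqref{eq:dual} it suffices to estimate $\ty_{\lambda^n}(E)$. Choose
$0<a<b<2$ with $b^2-a^2\ge2\log\lambda$, and put
$$u(x):=h_n(x)\one_{\{|x|\ge b\sqrt n\}},\qquad
  v(x):=h_n(x)\one_{\{|x|\le a\sqrt n\}} .$$
The numbers $\beta:=\E u(\g)^2$ and $\E v(\g)^2$ lie in $(0,1]$, and by Lemma
\ref{lem:arcsine} they have positive limits as $n\to\infty$. Hence they are
bounded below by some $\eta>0$ depending only on $\lambda$.

Let $M:=\lceil e^{a^2n/2}\rceil$, so that $v^2\le M$ by \eqref{eq:Cramer}. Fix
$x_1,\dots,x_N\in E$ with $N\le\lambda^n$. By the Cauchy-Schwarz inequality,
$$NM\,(\E|u(\g)|)^2\le\beta NM\,\P(|\g|\ge b\sqrt n)
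 \le\beta NMe^{-b^2n/2}\le2\beta .$$
For $i\le N$ and $m\le M$, let $g_{im}$ be the values of $W$ on an orthonormal
system, and let $r_{im}$ be Rademacher variables on a second probability space.
Put
$$F:=M^{-1/2}\sum_{i,m}r_{im}\,u(g_{im})\,x_i .$$
For every choice of signs, the triangle inequality and independence give
$$\E\|F\|^2\le\beta\sum_i\|x_i\|^2+M(\E|u(\g)|)^2\Big(\sum_i\|x_i\|\Big)^2
 \le3\beta\sum_i\|x_i\|^2 .$$
Since $\E(u(\g)h_n(\g))=\beta$, we have
$$J_nF=\beta\sum_iS_ix_i,\qquad S_i:=M^{-1/2}\sum_mr_{im}h_n(g_{im}).$$
From now on expectations include the signs. Define $S_i'$ like $S_i$, with $v$
in place of $h_n$. Then $\E S_i'^2\ge\eta$ and
$\E S_i'^4\le M^{-1}\E v(\g)^4+3\le4$. By the contraction principle and
H\"older's inequality,
$$\E|S_i|\ge\E|S_i'|\ge(\E S_i'^2)^{3/2}(\E S_i'^4)^{-1/2}\ge\tfrac12\eta^{3/2}.$$
The $S_i$ are independent, symmetric and identically distributed, so Jensen's
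inequality yields
$$\E\Big\|\sum_ir_ix_i\Big\|^2\le\frac4{\eta^3}\,\E\Big\|\sum_iS_ix_i\Big\|^2
 \le\frac{12}{\eta^4}\,\|J_n\|_E^2\sum_i\|x_i\|^2 .$$
It remains to apply this to the vectors $|\g_i|x_i$ and take expectations.
\end{proof}

\begin{rem}
The number $e^2$ cannot be increased. Let $2<q<\infty$. By Minkowski's inequality
and scalar hypercontractivity,
$$\|J_nF\|_{L^2(\Om;\ell^q)}\le\|J_nF\|_{\ell^q(L^q(\Om))}
 \le(q-1)^{n/2}\|F\|_{\ell^q(L^2(\Om))}\le(q-1)^{n/2}\|F\|_{L^2(\Om;\ell^q)}.$$
An admissible $\lambda$ must therefore satisfy
$\lambda^{1/2-1/q}\le(q-1)^{1/2}$. Letting $q\downarrow2$ gives $\lambda\le e^2$.
\end{rem}

\section{The upper estimate}

The projection $R_n$ has infinite rank. We will approximate it by an average of
operators acting on random cubes of small dimension. Each of these has finite
rank, and is therefore controlled by the finite-dimensional subspaces of $E$.

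The latter point is the content of the first lemma. Estimates of this kind go
back to Pisier; sharper versions were used by de Laat and de la Salle
\cite{LS} for averaging operators on spheres. The following form is enough for
us and has a short proof.

\begin{lem}\label{lem:rank}
Let $\mu$ be a probability measure on a finite set $S$, let
$\phi_1,\dots,\phi_M$ be orthonormal in $L^2(S)$, where $M\ge3$, and let
$Bf:=\sum_i\lambda_i[f,\phi_i]\phi_i$. Then
$$\|B\|_E\le d_{M^2}(E)\max_i|\lambda_i| .$$
\end{lem}

\begin{proof}
Fix $\Phi:S\to E$ and $\Psi:S\to E^*$, and put $x_i^*:=\int\phi_i\Psi\,d\mu$.
Consider the $\frac12M(M+1)+2$ real functions
$$\phi_i\phi_j\ \ (i\le j),\qquad\|\Phi\|^2,\qquad
 \sum_i\lambda_i\phi_i\ip{\Phi,x_i^*}.$$
By Carath\'eodory's theorem, there is a probability measure $\nu$, supported on
at most $\frac12M(M+1)+3\le M^2$ points, which gives these functions the same
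integrals as $\mu$. With $y_i:=\int\phi_i\Phi\,d\nu$ we obtain
$$\int\ip{B\Phi,\Psi}\,d\mu=\sum_i\lambda_i\ip{y_i,x_i^*}
 =\int\Big\langle\sum_i\lambda_i\phi_iy_i,\Psi\Big\rangle\,d\mu .$$
The values of $\Phi$ on the support of $\nu$ span a subspace which contains the
$y_i$ and carries a Euclidean norm with $\|x\|\le|x|\le d_{M^2}(E)\|x\|$. The
$\phi_i$ are orthonormal for both measures, so by Bessel's inequality
$$\int\Big\|\sum_i\lambda_i\phi_iy_i\Big\|^2d\mu\le\sum_i\lambda_i^2|y_i|^2
 \le\max_i\lambda_i^2\int|\Phi|^2\,d\nu
 \le d_{M^2}(E)^2\max_i\lambda_i^2\int\|\Phi\|^2\,d\mu .$$
The result follows from the Cauchy-Schwarz inequality.
\end{proof}

For $\xi,\eta\in\{-1,1\}^k$ put $[\xi,\eta]:=\frac1k\sum_j\xi_j\eta_j$, and let
$\sigma_k$ be the law of $[\xi,\eta]$ for independent uniform $\xi$ and $\eta$.
As in Pisier's logarithmic bound for $\|R_1\|_E$ \cite{Pi80}, we extract a
coefficient from \eqref{eq:Mehler} by integrating against a signed measure. Here
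we need its density to be, in addition, the kernel of an operator of small rank
and small norm on the cube.

\begin{lem}\label{lem:kernel}
Let $n\ge1$ and $k\ge8n$ be integers and put $s:=(2n/k)^{1/2}$. There is a real
polynomial $Q$ with the following properties.
\beni
\item $\int t^mQ(t)\,d\sigma_k(t)=\delta_{mn}$ for $0\le m<2n$.
\item $Q([\xi,\eta])=\sum_{|A|<2n}a_{|A|}w_A(\xi)w_A(\eta)$, where $A$ runs over
subsets of $\{1,\dots,k\}$ and $|a_l|\le e^{6n^2/k}$.
\item $\int t^{2n}|Q(t)|\,d\sigma_k(t)\le(e^4s)^n$.
\een
\end{lem}

\begin{proof}
Define the normalized Krawtchouk polynomials $K_l$, $0\le l<2n$, by $K_0=1$,
$K_1(t)=t$, and
\begin{equation}\label{eq:rec}
 tK_l(t)=\Big(1-\frac lk\Big)K_{l+1}(t)+\frac lk\,K_{l-1}(t).
\end{equation}
Then $K_l$ has degree $l$, and
$$K_l([\xi,\eta])=\binom kl^{-1}\sum_{|A|=l}w_A(\xi)w_A(\eta),$$
since the right-hand side obeys the same recurrence. In particular,
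$\int K_lK_m\,d\sigma_k=\binom kl^{-1}\delta_{lm}$. Let $a_l$ be the coefficient
of $t^n$ in $K_l$, and set
$$Q:=\sum_{l<2n}a_l\binom klK_l .$$
Then $\int K_mQ\,d\sigma_k=a_m$ for $m<2n$, which gives (i) by linearity. The
formula in (ii) is clear.

For $l<2n$ we have $l/k\le s^2\le\frac14$. On the circle $|z|=1$, induction with
\eqref{eq:rec} shows that
$$|K_l(z)|\le\prod_{j<l}\frac{1+j/k}{1-j/k}\le e^{3l^2/(2k)}\le e^{6n^2/k}.$$
Cauchy's estimate now proves (ii).

On the circle $|z|=s$ we have $|K_{l+1}|\le\frac43(s|K_l|+s^2|K_{l-1}|)$, and
hence $|K_l|\le(2s)^l$ by induction. Thus $|a_l|\le(2s)^ls^{-n}$ and
$$\int Q^2\,d\sigma_k=\sum_{l<2n}a_l^2\binom kl\le s^{-2n}(1+4s^2)^k
 \le s^{-2n}e^{8n}.$$
Comparison with Gaussian moments gives
$\int t^{4n}\,d\sigma_k\le(4n-1)!!\,k^{-2n}\le s^{4n}$. Now (iii) follows from
the Cauchy-Schwarz inequality.
\end{proof}

In what follows we put $C_0:=128e^8$.

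\begin{thm}\label{thm:upper}
Suppose that $\|R_m\|_E\le C\rho^m$ for all $m\ge0$, where $C,\rho\ge1$. Then for
all integers $n\ge1$ and $k\ge C_0\rho^4n$,
$$\|R_n\|_E\le e^{6n^2/k}\,d_{(2k/n)^{4n}}(E)+3C\,2^{-n}.$$
\end{thm}

\begin{proof}
Let $F:\{-1,1\}^d\to E$ and $G:\{-1,1\}^d\to E^*$ have $L^2$-norm one. Put
$u_m:=\E\ip{R_mF,G}$ and $u(t):=\sum_mu_mt^m$. We have to estimate $|u_n|$. Let
$Q$ and $s$ be as in Lemma \ref{lem:kernel}.

\smallskip
{\em Step 1.} We know that $|u_m|\le C\rho^m$, and by \eqref{eq:Mehler} we have
$|u|\le1$ on $[-1,1]$. It follows that
$$\Big|u(t)-\sum_{m<2n}u_mt^m\Big|\le3C(2\rho t)^{2n},\qquad t\in[-1,1].$$
Indeed, put $y:=2\rho|t|$. If $y\le1$, the left-hand side is at most
$C\sum_{m\ge2n}(y/2)^m$. If $y\ge1$, it is at most $1+C\sum_{m<2n}(y/2)^m$. By
parts (i) and (iii) of Lemma \ref{lem:kernel} and the choice of $C_0$,
\begin{equation}\label{eq:error}
 \Big|u_n-\int uQ\,d\sigma_k\Big|\le3C(4e^4\rho^2s)^n\le3C\,2^{-n}.
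\end{equation}

\smallskip
{\em Step 2.} We distribute the coordinates at random over $k$ blocks, a device
familiar from the study of noise sensitivity \cite[Chapter 5]{OD}. Let
$b(1),\dots,b(d)$ be independent, uniform in $\{1,\dots,k\}$, and independent of
$r_1,\dots,r_d$. For $\xi\in\{-1,1\}^k$ put
$$r^\xi:=(r_i\,\xi_{b(i)})_{i=1}^d,\qquad\Phi(\xi):=F(r^\xi),\qquad
 \Psi(\xi):=G(r^\xi).$$
For fixed $\xi$ and $\eta$, the pairs $(r_i^\xi,r_i^\eta)$ are independent, with
uniform marginals and correlation $[\xi,\eta]$. Therefore
$$\E\|\Phi(\xi)\|^2=\E\|\Psi(\eta)\|^2=1,\qquad
 \E\ip{\Phi(\xi),\Psi(\eta)}=u([\xi,\eta]).$$
Let $\mu$ be the uniform measure on $\{-1,1\}^k$, and let $B$ be the operator on
$L^2(\mu)$ with kernel $Q([\xi,\eta])$. Then
$$\Big|\int uQ\,d\sigma_k\Big|=\Big|\E\int\ip{B\Phi,\Psi}\,d\mu\Big|
 \le\|B\|_E\,\E\big(\|\Phi\|_{L^2(\mu;E)}\|\Psi\|_{L^2(\mu;E^*)}\big)
 \le\|B\|_E .$$
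By Lemma \ref{lem:kernel}(ii), we may apply Lemma \ref{lem:rank} to $B$, with
$$M=\sum_{l<2n}\binom kl\le\Big(\frac{ek}{2n}\Big)^{2n}
 \le\Big(\frac{2k}n\Big)^{2n}$$
and $|\lambda_i|\le e^{6n^2/k}$. Together with \eqref{eq:error} this proves the
theorem.
\end{proof}

\begin{thm}[Two-sided estimate for the chaos projections]\label{thm:main}
There is a universal constant $c>0$ such that if $\dim H=\infty$ and $E$ is
$K$-convex, then
$$c\,d_{7^n}(E)^{1/2}\le\|J_n\|_E\le\|R_n\|_E\le2\,d_{n^{5n}}(E).$$
The first two inequalities hold for all $n\ge1$, and the third for all
$n\ge n_0(E)$.
\end{thm}

\begin{proof}
The first inequality follows from Theorem \ref{thm:lower} and \eqref{eq:KTJ},
since $7<e^2$. The second is Lemma \ref{lem:CLT}. For the third, combine
Proposition \ref{prop:Pisier} with Theorem \ref{thm:upper} for $k=10n^2$. Note
that $e^{3/5}<2$, that $d_N(E)\ge1$, and that $(20n)^{4n}\le n^{5n}$ for large
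$n$.
\end{proof}

\begin{rem}
If $E$ has type $2$ or cotype $2$, then \eqref{eq:KTJ} shows that the square
root can be dropped, with $c$ depending on $E$. We do not know whether it can be
dropped in general, nor whether $n^{5n}$ can be replaced by $C^n$.
\end{rem}

Taking $k$ proportional to $n$, we can locate the exponential growth rate up to
a logarithmic factor when $\delta(E)$ is small. The bounds depend only on the
exponents of type and cotype, and not on the corresponding constants.

\begin{cor}\label{cor:rate}
Let $\dim H=\infty$, let $E$ be $K$-convex, and write $\delta=\delta(E)$. Then
$$\liminf_{n\to\infty}\frac1n\log\|J_n\|_E\ge\delta .$$
If $\delta\le\frac1{32}$, then with a universal constant $C$,
$$\limsup_{n\to\infty}\frac1n\log\|J_n\|_E\le C\delta\log\frac1\delta,$$
where the right-hand side is $0$ for $\delta=0$.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{thm:lower} and \eqref{eq:delta} by
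letting $\lambda\uparrow e^2$. For the second, by Lemma \ref{lem:CLT} it suffices
to estimate $\rho_E:=\limsup_n\|R_n\|_E^{1/n}$, which lies in $[1,\infty)$. Let
$\kappa>C_0\rho_E^4$. We apply Theorem \ref{thm:upper} with $\rho$ slightly
larger than $\rho_E$ and $k=\lceil\kappa n\rceil$. By \eqref{eq:delta},
\begin{equation}\label{eq:kappa}
 \log\rho_E\le\frac6\kappa+4\delta\log(2\kappa).
\end{equation}
For $\kappa=2C_0\rho_E^4$ this gives
$\log\rho_E\le1+\frac18\log(4C_0)+\frac12\log\rho_E$. Hence $\rho_E\le\rho_0$ for
a universal constant $\rho_0$. Now use \eqref{eq:kappa} again, with
$\kappa=C_0\rho_0^4/\delta$ if $\delta>0$ and with $\kappa\to\infty$ if
$\delta=0$.
\end{proof}

\section{The chaos expansion}

In this section $\dim H=\infty$ and $E$ is $K$-convex, so that every $J_n$ acts
boundedly on $L^2(\Om;E)$. Convergence always refers to the norm of this space.
If $\sum_nJ_nF$ converges, then its sum is $F$, by the scalar theorem.

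\begin{thm}[Chaos expansion, $L^2$-version]\label{thm:all}
The following are equivalent:
\beni
\item $F=\sum_nJ_nF$ for all $F\in L^2(\Om;E)$;
\item $\sup_n\|J_n\|_E<\infty$;
\item $E$ is isomorphic to a Hilbert space.
\een
\end{thm}

\begin{proof}
The uniform boundedness principle gives (i)$\Rightarrow$(ii), Theorem
\ref{thm:main} gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i) is
classical.
\end{proof}

For $z\in\CC$ we define $T(z):=\sum_nz^nJ_n$ on the $E_\CC$-valued polynomials,
and we write $\|T(z)\|\in[0,\infty]$ for its norm with respect to
$L^2(\Om;E_\CC)$. The Ornstein-Uhlenbeck semigroup $P(t):=T(e^{-t})$ extends to
a $C_0$-semigroup of contractions, whose generator we denote by $L$. The next
lemma converts bounds on discs into bounds near the point $1$.

\begin{lem}\label{lem:ray}
Let $|w|<1$ and put $\omega:=(1-|w|)/|1-w|$. Then
$$\|T(w)\|\le\sup\big\{\|T(z)\|:\ |z|^2\le1-\tfrac14\omega^2\big\}.$$
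\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:ray}
 \|T(1-s+sz)\|\le\|T(z)\|,\qquad0\le s\le1,\ z\in\CC.
\end{equation}
Let $W_1$ and $W_2$ be independent copies of $W$, and consider the isometry
$VF:=F(\sqrt{1-s}\,W_1+\sqrt s\,W_2)$. For polynomials $F$ and $G$ with
coefficients in $E_\CC$ and its dual,
$$\E\ip{T(1-s+sz)F,G}=\E\ip{(I\ot T(z))VF,VG}.$$
This follows from \eqref{eq:Mehler} for $z\in[-1,1]$, and both sides are
polynomials in $z$. Fubini's theorem now gives \eqref{eq:ray}.

Write $1-w=ae^{i\theta}$ with $a>0$. Then $1-|w|^2=a(2\cos\theta-a)$, so that
$\omega\le2\cos\theta-a$. If $a\ge\cos\theta$, then $a\ge\omega$ and
$1-|w|^2\ge\omega^2$, and we take $z=w$. Otherwise we apply \eqref{eq:ray} with
$s=a/\cos\theta$ and $z=1-e^{i\theta}\cos\theta$, noting that
$1-|z|^2=\cos^2\theta\ge\frac14\omega^2$.
\end{proof}

For an integer $\al\ge0$ let
$S_n^\al:=\sum_{j=0}^n\binom{n-j+\al}{\al}J_j$. The \emph{Ces\`aro means} of
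order $\al$ of the chaos expansion of $F$ are
$\binom{n+\al}\al^{-1}S_n^\al F$.

\begin{thm}[Chaos expansion, smooth version]\label{thm:smooth}
The following are equivalent:
\beni
\item $F=\sum_nJ_nF$ for all $F\in\bigcap_{m\ge1}\dom(L^m)$;
\item for some $\al$, the Ces\`aro means of order $\al$ converge to $F$ for all
$F\in L^2(\Om;E)$;
\item $\|J_n\|_E=O(n^a)$ for some $a\ge0$;
\item $d_N(E)=O((\log N)^b)$ for some $b\ge0$.
\een
\end{thm}

\begin{proof}
The equivalence of (iii) and (iv) follows from Theorem \ref{thm:main}.

(iii)$\Rightarrow$(i): Use $J_nF=(1+n)^{-m}J_n(I-L)^mF$ with $m>a+1$.

(i)$\Rightarrow$(iii): The increasing norms $\|(I-L)^mF\|$ make
$\bigcap_m\dom(L^m)$ a Fr\'echet space. By the uniform boundedness principle
there are $C$ and $m$ such that $\|J_nF\|\le C\|(I-L)^mF\|$ for all $n$ and all
$F$ in this space. Taking $F=(I-L)^{-m}G$ with a polynomial $G$, we find that
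$\|J_n\|_E\le C(1+n)^m$.

For the remaining implications we use the identity
\begin{equation}\label{eq:gen}
 \sum_{n\ge0}w^nS_n^\al=(1-w)^{-\al-1}T(w),\qquad|w|<1.
\end{equation}

(ii)$\Rightarrow$(iii): By uniform boundedness, $\|S_n^\al\|_E=O(n^\al)$. By
\eqref{eq:gen}, for $n>\al$ we have
$J_n=\sum_{j=0}^{\al+1}(-1)^j\binom{\al+1}jS_{n-j}^\al$.

(iii)$\Rightarrow$(ii): We have $\|T(z)\|\lesssim(1-|z|)^{-a-1}$. Lemma
\ref{lem:ray} then gives
$$\|T(w)\|\lesssim\Big(\frac{|1-w|}{1-|w|}\Big)^{\beta},\qquad\beta:=2a+2 .$$
If $\al>\beta$, Cauchy's formula applied to \eqref{eq:gen} shows that for
$n\ge2$,
$$\|S_n^\al\|_E\lesssim n^\beta\int_{|w|=1-1/n}|1-w|^{\beta-\al-1}\,|dw|
 \lesssim n^\al .$$
Thus the Ces\`aro means are uniformly bounded. They converge on the dense
subspace of polynomials, and hence everywhere.
\end{proof}

\begin{thm}[Chaos expansion, analytic version]\label{thm:analytic}
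The following are equivalent:
\beni
\item $F=\sum_nJ_nF$ whenever $F=P(t)G$ with $t>0$ and $G\in L^2(\Om;E)$;
\item $P$ extends to a bounded analytic semigroup of angle $\pi/2$ on
$L^2(\Om;E_\CC)$;
\item $\lim_{n\to\infty}\|J_n\|_E^{1/n}=1$;
\item $E$ has type $p$ for all $p<2$ and cotype $q$ for all $q>2$.
\een
\end{thm}

\begin{proof}
The equivalence of (iii) and (iv) is contained in Corollary \ref{cor:rate}. That
of (i) and (iii) follows from $J_nP(t)=e^{-nt}J_n$ and uniform boundedness.

If (iii) holds, then $P(\zeta):=T(e^{-\zeta})$ is holomorphic for
${\rm Re}\,\zeta>0$. On each sector $|\arg\zeta|\le\phi<\pi/2$ the quotient
$(1-|e^{-\zeta}|)/|1-e^{-\zeta}|$ is bounded below, so $P$ is bounded there by
Lemma \ref{lem:ray}. Conversely, if (ii) holds, then for every $t>0$,
$$e^{-nt}J_n=\frac1{2\pi}\int_{-\pi}^{\pi}e^{in\theta}P(t+i\theta)\,d\theta,$$
as one checks on polynomials. The right-hand side is bounded uniformly in $n$.
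\end{proof}

\begin{rem}
If $E$ is UMD, then Meyer's inequalities \cite{Pi88}, \cite[Section 6]{Ma} show
that $\bigcap_m\dom(L^m)$ is the space $\bigcap_m\dD^{m,2}(\Om;E)$ of infinitely
Malliavin differentiable functionals. Thus in $E=\ell^q$, with $1<q<\infty$ and
$q\ne2$, the Clark-Ocone formula of \cite{MvN} holds, but some infinitely
differentiable functionals have a divergent chaos expansion. On the other hand,
Theorem \ref{thm:smooth}(iv) holds if $E$ has a closed subspace $E_0$ such that
$E_0$ and $E/E_0$ are Hilbert spaces, and such a space need not be isomorphic to
a Hilbert space \cite{ELP}.
\end{rem}

\section{Extension to finitely many variables}

The proof of Theorem \ref{thm:lower} uses exponentially many Gaussian variables.
We now show that two are enough for the characterization of Hilbert spaces. The
scheme is that of Fefferman \cite{Fe}: the operator moves mass from disjoint
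tubes to heavily overlapping ones. By attaching vectors to the tubes at random,
we turn the overlap into a Gaussian sum.

\begin{lem}\label{lem:criterion}
Let $K,\kappa>0$. Suppose that for every $\e>0$ there exist a $\sigma$-finite
measure space $(S,\mu)$, an operator $T$ on the complex space $L^2(S)$ with
$\|T\|_{E_\CC}\le K$, disjointly supported functions $b_1,\dots,b_M$ in the unit
ball of $L^2(S)$, and a set $A\subseteq S$ such that
$$\mu(A)\le\e M,\qquad\int_A\min\{|Tb_\al|^2,1\}\,d\mu\ge\kappa\quad
 (1\le\al\le M).$$
Then $\ty_N(E)\le\kappa^{-1/2}K$ for all $N$.
\end{lem}

\begin{proof}
Fix $x_1,\dots,x_N\in E$ and $\e>0$. Choose functions $v_\al$ with
$$0\le v_\al\le\one_A\min\{|Tb_\al|^2,1\},\qquad\int v_\al\,d\mu=\kappa .$$
Let $i(\al)$ be uniform in $\{1,\dots,N\}$ and let $\zeta_\al$ be standard complex
Gaussian, all these variables being independent. The random function
$f:=\sum_\al\zeta_\al b_\al x_{i(\al)}$ satisfies
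$$\E\|f\|^2_{L^2(S;E_\CC)}\le\frac MN\sum_i\|x_i\|^2 .$$
Put $m_i:=\sum_{\al:\,i(\al)=i}v_\al$. Given the indices $i(\al)$ and a point
$s\in S$, the vector $Tf(s)$ is a combination of $x_1,\dots,x_N$ with independent
complex Gaussian coefficients, the $i$-th of which has variance at least
$m_i(s)$. By the contraction principle,
$$\E\|Tf(s)\|^2\ge\E\big(\min_im_i(s)\big)\;\E\Big\|\sum_i\g_ix_i\Big\|^2 .$$
We have $\E m_i=\frac1N\sum_\al v_\al$ and
$\sum_i{\rm Var}(m_i)\le\sum_\al v_\al^2\le\sum_\al v_\al$. Hence
$$\int\E\big(\min_im_i\big)\,d\mu
 \ge\int_A\Big[\frac1N\sum_\al v_\al-\Big(\sum_\al v_\al\Big)^{1/2}\Big]d\mu
 \ge\frac{M\kappa}N-M\sqrt{\e\kappa}.$$
Combining these estimates gives
$$(\kappa-N\sqrt{\e\kappa})\,\E\Big\|\sum_i\g_ix_i\Big\|^2\le K^2\sum_i\|x_i\|^2,$$
and we let $\e\downarrow0$.
\end{proof}

We use a standard explicit form of Besicovitch's construction; compare
\cite{Ke}.

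\begin{lem}\label{lem:Bes}
Let $m\ge1$ and $M:=2^m$. There are $M$ affine functions $\ell_\al$ on $\R$ such
that $|\ell_\al(t)-\ell_\beta(t)|\ge1$ for $t\ge2$ and $\al\ne\beta$, while the
set
$$\bigcup_\al\big\{(t,y):\ 0\le t\le1,\ |y-\ell_\al(t)|<\tfrac12\big\}$$
has area at most $3M/m$.
\end{lem}

\begin{proof}
Put $c_j(t):=2^{m-j}(t-j/m)$ and $\ell_\al:=\sum_{j=1}^m\al_jc_j$ for
$\al\in\{0,1\}^m$. For $t\ge2$ we have $c_j\ge2c_{j+1}$ and $c_m\ge1$. Hence
$c_j-\sum_{i>j}c_i\ge1$, which gives the separation.

If $(r-1)/m\le t\le r/m$ with $1\le r\le m$, then
$\sum_{j\ge r}|c_j(t)|\le4\cdot2^{m-r}/m$. The numbers $\ell_\al(t)$ therefore
lie in $2^{r-1}$ intervals of this length, and the section of our set at $t$ has
measure at most $2M/m+2^{r-1}$. Now integrate over $t$.
\end{proof}

Next we identify a limit of the projections $J_n$. Passing to a limit operator
is the idea behind the transplantation theorem of Kenig, Stanton and Tomas
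\cite{KST} for partial sums; here we work with a single eigenspace.

Let $\psi_j(x):=(2\pi)^{-1/4}e^{-x^2/4}h_j(x)$. These functions form an
orthonormal basis of $L^2(\R)$, and we let $\NN$ be the self-adjoint operator
with $\NN\psi_j=j\psi_j$. Equip $S:=(0,\pi)\times\R$ with the measure
$d\mu=\pi^{-1}d\theta\,dx$, and define a contraction $U:L^2(S)\to L^2(\R)$ by
$$Uf:=\frac1\pi\int_0^\pi\cos(\theta\NN)f(\theta,\cdot)\,d\theta .$$
This is a real operator, and $(U^*\psi)(\theta,\cdot)=\cos(\theta\NN)\psi$.

\begin{lem}\label{lem:limit}
If $\dim H\ge2$, then $\|U^*U\|_E\le\liminf_{n\to\infty}\|J_n\|_E$.
\end{lem}

\begin{proof}
By density it suffices to test with functions
$$f(\theta,x)=\sum_{j=0}^df_j(2\cos\theta)\psi_j(x),\qquad
 g(\theta,x)=\sum_{j=0}^dg_j(2\cos\theta)\psi_j(x),$$
where $f_j\in C_{\rm b}(\R)\ot E$ and $g_j\in C_{\rm b}(\R)\ot E^*$. Let
$\g_1,\g_2$ be the values of $W$ on two orthonormal vectors, put
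$$F_n:=h_n(\g_1)\sum_{j=0}^df_j(\g_1/\sqrt n)\,h_j(\g_2),$$
and define $G_n$ from $g$ in the same way. By Lemma \ref{lem:arcsine} with
$j=0$, the $L^2$-norms of $F_n$ and $G_n$ converge to those of $f$ and $g$. For
$n\ge d$,
$$J_nF_n=\sum_{j=0}^dh_{n-j}(\g_1)h_j(\g_2)\,
 \E\big(f_j(\g/\sqrt n)h_n(\g)h_{n-j}(\g)\big).$$
By the same lemma, the $j$-th expectation converges to the coefficient of
$\psi_j$ in $Uf$. The analogous statement holds for $G_n$, and therefore
$$\E\ip{J_nF_n,G_n}=\E\ip{J_nF_n,J_nG_n}\longrightarrow
 \int_\R\ip{Uf,Ug}\,dx=\int_S\ip{U^*Uf,g}\,d\mu .$$
This gives the result.
\end{proof}

\begin{thm}[Chaos expansion, two variables]\label{thm:dim2}
There is a universal constant $C$ such that if $\dim H\ge2$, then for every
Banach space $E$,
$$\sup_N\,\max\{\ty_N(E),\co_N(E)\}\le C\liminf_{n\to\infty}\|J_n\|_E .$$
In particular, the three assertions of Theorem \ref{thm:all} are equivalent for
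every Banach space $E$ when $2\le\dim H<\infty$.
\end{thm}

\begin{proof}
By \eqref{eq:dual} and Lemma \ref{lem:limit}, it suffices to verify the
hypothesis of Lemma \ref{lem:criterion} for $T=U^*U$, with a universal $\kappa$.

\smallskip
{\em Step 1.} For $z\in\CC$ consider the coherent state
$$e_z:=e^{-|z|^2/2}\sum_{j\ge0}\frac{z^j}{\sqrt{j!}}\,\psi_j .$$
It is a unit vector, $e^{i\theta\NN}e_z=e_{e^{i\theta}z}$, and $e_z\to0$ weakly
as $|z|\to\infty$. From $\sum_jz^jh_j(x)/\sqrt{j!}=e^{zx-z^2/2}$ we obtain
\begin{equation}\label{eq:coherent}
 |e_z(x)|^2=(2\pi)^{-1/2}\exp\big(-\tfrac12(x-2\,{\rm Re}\,z)^2\big).
\end{equation}
Put $\phi_z^\pm(\theta,x):=e_{e^{\pm i\theta}z}(x)$, so that
$U^*e_z=\frac12(\phi_z^++\phi_z^-)$.

Let $I:=(0,\pi/4)$, $I':=(\arctan2,\arctan3)$ and $\tau:=|I'|/\pi$. Regarding
$\one_{I'}$ as a function of $\theta$, we have
$$U(\one_{I'}\phi_z^+)=\frac\tau2\,e_z
 +\frac1{2\pi}\int_{I'}e^{2i\theta\NN}e_z\,d\theta .$$
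The operator $\int_{I'}e^{2i\theta\NN}d\theta$ is compact, since it is diagonal
with entries $O(1/j)$. Hence
\begin{equation}\label{eq:packet}
 \lim_{|z|\to\infty}\Big\|T(\one_{I'}\phi_z^+)
 -\frac\tau4(\phi_z^++\phi_z^-)\Big\|_{L^2(S)}=0 .
\end{equation}

\smallskip
{\em Step 2.} Put $\eta:=\tau/100$ and fix a universal constant $\Delta$ with
$\P(|\g|\ge\Delta/8)\le\eta^2$. Let $\ell_\al(t)=p_\al+q_\al t$ be the $M=2^m$
functions of Lemma \ref{lem:Bes}. For a parameter $\Lambda>0$ define $z_\al$ by
$2z_\al:=\Delta p_\al-i(\Delta q_\al+\Lambda)$, so that
$$2\,{\rm Re}(e^{i\theta}z_\al)
 =\Delta\,\ell_\al(\tan\theta)\cos\theta+\Lambda\sin\theta .$$
Let $A_\al$ and $B_\al$ be the parts of the tube
$$\big\{(\theta,x):\ |x-2\,{\rm Re}(e^{i\theta}z_\al)|
 <\tfrac12\Delta\cos\theta\big\}$$
lying over $I$ and $I'$, respectively. In the coordinates
$$t=\tan\theta,\qquad y=\frac{x-\Lambda\sin\theta}{\Delta\cos\theta},$$
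the tube is given by $|y-\ell_\al(t)|<\frac12$, and
$d\theta\,dx=\Delta\cos^3\theta\,dt\,dy$. By Lemma \ref{lem:Bes}, the sets
$B_\al$ are disjoint, and $A:=\bigcup_\al A_\al$ satisfies
$\mu(A)\le\Delta M/m$.

\smallskip
{\em Step 3.} Put $b_\al:=\one_{B_\al}\phi_{z_\al}^+$. These functions are
disjointly supported and have norm at most one. Since $\cos\theta>\frac14$ on
$I\cup I'$, \eqref{eq:coherent} gives
$$\|b_\al-\one_{I'}\phi_{z_\al}^+\|_{L^2(S)}\le\eta,\qquad
 \|\one_{A_\al}\phi_{z_\al}^+\|_{L^2(S)}\ge\tfrac12\sqrt{1-\eta^2}.$$
At a given $\theta\in I$, the centres of $|\phi_{z_\al}^+|^2$ and
$|\phi_{z_\al}^-|^2$ are at distance $2|\Delta q_\al+\Lambda|\sin\theta$. By
dominated convergence, $\one_{A_\al}\phi_{z_\al}^-\to0$ in $L^2(S)$ as
$\Lambda\to\infty$. In view of \eqref{eq:packet}, we can choose $\Lambda$ so
large that for all $\al$,
$$\Big\|\one_{A_\al}\Big(Tb_\al-\frac\tau4\phi_{z_\al}^+\Big)\Big\|_{L^2(S)}
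 \le2\eta .$$
The function $w\mapsto\min\{|w|,1\}$ is $1$-Lipschitz and
$\frac\tau4|\phi_{z_\al}^+|\le1$. Therefore
$$\big\|\one_{A}\min\{|Tb_\al|,1\}\big\|_{L^2(S)}
 \ge\frac\tau8\sqrt{1-\eta^2}-2\eta\ge\frac\tau{10}.$$
As $m$ is arbitrary, Lemma \ref{lem:criterion} applies with $\kappa=\tau^2/100$.
\end{proof}

The assumption $\dim H\ge2$ is needed: for $\dim H=1$ the projections $J_n$ have
rank one, so that $\|J_n\|_E=1$ for every $E$.

Applied to Fefferman's original test functions, Lemma \ref{lem:criterion} gives
the following result.

\begin{thm}[Ball multiplier]\label{thm:ball}
Let $d\ge2$. The Fourier multiplier whose symbol is the indicator function of
the unit ball is bounded on $L^2(\R^d;E)$ if and only if $E$ is isomorphic to a
Hilbert space.
\end{thm}

\begin{proof}
Sufficiency follows from Plancherel's theorem. For the converse, let $T_R$ be
the multiplier of the ball of radius $R$ centred at the origin. It is real and
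self-adjoint, and by dilation $\|T_R\|_E$ does not depend on $R$. With $\ell_\al$
as in Lemma \ref{lem:Bes}, let $A_\al$ and $B_\al$ be the parts of
$$\big\{(t,y):\ |y-\ell_\al(t)|<\tfrac12\big\}\times[0,1]^{d-2}$$
where $0<t<1$ and $2<t<3$, respectively. All these sets have measure one, the
$B_\al$ are disjoint, and $A:=\bigcup_\al A_\al$ has measure at most $3M/m$.

Let $v_\al$ be the unit vector in the direction $(1,\ell_\al',0,\dots,0)$, and
put $b_\al(x):=e^{iRv_\al\cdot x}\one_{B_\al}(x)$. By Plancherel's theorem,
$|T_Rb_\al|\to|\Pi_\al\one_{B_\al}|$ in $L^2(\R^d)$ as $R\to\infty$, where
$\Pi_\al$ is the multiplier of the half-space $\{\xi\cdot v_\al<0\}$. On lines
parallel to $v_\al$ this operator acts as a one-dimensional Riesz projection.
Hence, on $A_\al$,
$$|\Pi_\al\one_{B_\al}|=\frac1{2\pi}\log\frac{3-t}{2-t}
 \ge\frac1{2\pi}\log\frac32>\frac1{16}.$$
Choosing first $m$ and then $R$ large, we may apply Lemma \ref{lem:criterion}
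with $\kappa=16^{-2}$, both to $E$ and to $E^*$. The result follows from
\eqref{eq:dual} and Kwapie\'n's theorem.
\end{proof}

\end{document}
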